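\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\SU}{{\cal SU}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oL}{\overline{L}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}

\begin{center}
{\Large\bf Smooth images of moduli spaces of vector bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
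\end{center}

\begin{abstract}
Let $\SU_C(r,d)$ be the moduli space of semistable bundles of rank $r$ and fixed determinant of degree $d$ on a complex curve $C$ of genus $g$. Suppose that $g\geq 4$, or that $g=3$ and $r,d$ are coprime. We prove that a surjective morphism from $\SU_C(r,d)$ onto any projective manifold $Y$, other than a point or a projective space, is biregular. The main step shows that the dual variety of minimal rational tangents of $Y$, pulled back to the moduli space, is cut out by Hitchin Hamiltonians. We also prove that a surjective morphism between two such moduli spaces, of arbitrary genera, ranks and degrees, is biregular unless the target is $\PP^3$. Both results extend a theorem of Hwang and Ramanan, in which the target is a moduli space with the same rank, degree and genus $g\geq 4$.
\end{abstract}

\section{Introduction}

Every projective variety has finite morphisms onto a projective space. For a Fano variety of Picard number 1, one may ask whether there are other smooth images. Lazarsfeld [Lz] showed that $\PP^n$ has none and raised the question for rational homogeneous spaces. Hwang and Mok answered it in [HM1], and treated images of abelian varieties in [HM2].

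Let $C$ be a smooth complex projective curve of genus $g\geq 2$. Write $\SU_C(r,d)$ for the projective moduli space of semistable bundles of rank $r\geq 2$ with fixed determinant of degree $d$, and $\SU^s_C(r,d)$ for its stable locus. Hwang and Ramanan [HR, Theorem 5.6] proved that a surjective morphism $\SU^s_C(r,d)\to\SU^s_{C'}(r,d)$ is biregular when the two curves have the same genus $g\geq4$. A preprint of Pal [Pa] treats endomorphisms of Fano manifolds whose cotangent bundle is a completely integrable system, including the moduli spaces with $r,d$ coprime. In both works the target carries an integrable system of its own. Our main theorem assumes only that the target is smooth.

\medskip\noindent
{\bf Theorem \ref{main}} {\it Assume that $g\geq4$, or that $g=3$ and $r,d$ are coprime. Let $f:\SU_C(r,d)\to Y$ be a surjective morphism onto a smooth projective variety of positive dimension. Then $Y$ is a projective space or $f$ is biregular.}

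\medskip
The statement fails in each of the two remaining ranges. For $g=2$, the variety $\SU_C(2,1)$ is an intersection of two quadrics in $\PP^5$ [NR], hence a double cover of a smooth quadric. For $C$ hyperelliptic of genus 3, $\SU_C(2,0)$ is a double cover of a smooth quadric in $\PP^7$ [DR]. We do not classify the smooth images in these ranges. When the target is another moduli space, possibly singular, the answer is complete.

\medskip\noindent
{\bf Theorem \ref{moduli}} {\it Let $C,C'$ have genera $g,g'\geq2$, let $r,r'\geq2$, and let $d,d'$ be arbitrary. Exclude the case $g'=r'=2$ with $d'$ even, in which $\SU_{C'}(r',d')=\PP^3$. Then every surjective morphism $\SU_C(r,d)\to\SU_{C'}(r',d')$ is biregular. So is every proper surjective morphism between the stable loci.}

\medskip
Properness is automatic for coprime $r,d$. In the other cases we read [HR, Theorem 5.6] as a statement about proper morphisms, since its proof treats the preimage of a Hecke curve as a complete curve.

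The starting point for Theorem \ref{main} is an observation of [HR]. Sections of $T^*Y$ over minimal rational curves pull back to complete curves in the cotangent bundle of the moduli space, and the Hitchin map $h$ contracts these curves. Let $H$ be a component of the variety which they sweep out. In [HR], $H$ is the Hitchin discriminant. For an arbitrary $Y$ it could have any codimension, and its spectral curves could be smooth, reducible or non-reduced. Most of our work goes into the following result.

\medskip\noindent
{\bf Theorem \ref{key}} {\it Let $D$ be the closure of $h(H)$. For a general bundle $E$, the fiber $H_E$ is irreducible, and its ideal is generated by the pull-back of the ideal of $D$.}

\medskip
In particular, every quadric containing $H_E$ is a Hitchin Hamiltonian. If $f$ is ramified, this forces a local deck transformation to preserve the quadratic Hamiltonians. It then extends to an automorphism fixing a divisor, and no such automorphism exists.

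The recovery of $h$ from the regular functions on the cotangent bundle, used for Theorem \ref{moduli}, comes from [KP] and is also used in [Pa]. Dual varieties of minimal rational tangents were applied to finite morphisms in [SZ], in the case where they are hypersurfaces.

\section{Dual varieties of minimal rational tangents}

In this section $Y$ is a Fano manifold of Picard number 1 and dimension $n$, different from $\PP^n$. Fix a component $\cK$ of the normalized space of rational curves which covers $Y$ and has the least possible anticanonical degree $p+2$. Let ${\cal U}\to Y$ be the universal family, and $\cK_y$ its fiber over a general point $y$.

We use the following facts (see [Hw1]). The variety $\cK_y$ is smooth and projective, of pure dimension $p$. Its members are free, so ${\cal U}\to Y$ is smooth along them. A general member $\ell$ of $\cK$ avoids any given subset of codimension 2, is transversal to any given reduced divisor, and satisfies
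\[
T_Y|_\ell\cong\cO(2)\oplus\cO(1)^p\oplus\cO^{n-1-p}.
\]
We have $p\leq n-2$ by [CMS]. Every member of $\cK_y$ is immersed at its marked point, and the tangent map $\tau_y:\cK_y\to\PP T_yY$ is a finite morphism [Ke], birational onto its image ${\cal C}_y$ [HM3].

Let $\cS\subset T^*Y$ be the closure of the union of the sections of $T^*Y$ over general members of $\cK$. It is irreducible, and $\cS_y$ is the union of the cones over the dual varieties of the components of ${\cal C}_y$ (cf. [HR, Corollary 2.2]). Let $k$ be its codimension, so $1\leq k\leq n-1$.

Let $Y_1\to Y$ be the normalization of $Y$ in the algebraic closure of $\CC(Y)$ in $\CC({\cal U})$. Its points over $y$ index the components of $\cK_y$, hence those of $\cS_y$. Write $Y_1^\circ$ for the locus where $Y_1\to Y$ is \'etale.

A subvariety of a symplectic manifold is {\it coisotropic} if its general tangent space contains its own orthogonal. These orthogonals define a foliation, whose rank is the codimension. By a {\it leaf} we mean the closure of a leaf of this foliation. The construction below is the one used for linear varieties of minimal rational tangents in [Ar] and [Hw2], applied to a contact locus.

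\begin{proposition}\label{leafY}
The variety $\cS$ is coisotropic. For a general $\sigma\in\cS$, lying over $y$, there are a finite morphism $\epsilon:\PP^k\to Y$, a point $o$ with $\epsilon(o)=y$, and a section $\tilde\sigma$ of $\epsilon^*T^*Y$ with $\tilde\sigma(o)=\sigma$, having the following properties.

(i) $d\epsilon_o$ is an isomorphism onto the annihilator of $T_\sigma\cS_y$. A general line through $o$ maps to a general member of $\cK$, and $\epsilon$ is unramified along it.

(ii) $\epsilon$ lifts to $Y_1^\circ$, with $o$ going to the point which indexes the component of $\cS_y$ containing $\sigma$.

(iii) The image of $\tilde\sigma$ is the leaf through $\sigma$.
\end{proposition}

\begin{proof}
By biduality, the annihilator of $T_\sigma\cS_y$ is a linear space $\PP^{k-1}\subset{\cal C}_y$. Its general point is a general point of a component of ${\cal C}_y$, at which $\sigma$ is tangent. Since $\tau_y$ is finite and birational, $\PP^{k-1}$ lifts to $\cK_y$. The induced $\PP^1$-bundle ${\cal X}\to\PP^{k-1}$ has a marked section with normal bundle $\cO(-1)$, so it is the blow-up of $\PP^k$ at a point $o$. The evaluation map contracts this section. It gives a non-constant, hence finite, morphism $\epsilon$, whose differential at $o$ is as stated. On a general line through $o$, the differential is a map
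\[
\cO(2)\oplus\cO(1)^{k-1}\longrightarrow\cO(2)\oplus\cO(1)^p\oplus\cO^{n-1-p}
\]
which is injective at $o$. Such a map is injective on every fiber. This proves (i).

On a general fiber of ${\cal X}$, the covector $\sigma$ extends uniquely to a section of $T^*Y$. If the resulting rational section had a pole along a divisor from $\PP^{k-1}$, its leading coefficient would give a non-zero section of $T^*Y$ on a free curve, vanishing at the marked point. This is impossible. So the section is regular, and descends to $\tilde\sigma$.

Near a point where ${\cal U}\to Y$ is smooth, the map ${\cal U}\to Y_1$ yields a local holomorphic section of $Y_1\to Y$. As $Y_1$ is normal, the image of that point lies in $Y_1^\circ$. Thus ${\cal X}$ maps to $Y_1^\circ$, contracting the marked section, and (ii) follows.

Varying $\sigma$ in a small open set $T\subset\cS$ gives a map $\PP^k\times T\to\cS$, which is the inclusion on $o\times T$. Every holomorphic 2-form on $\PP^k\times T$ comes from $T$. Hence the $k$ directions of $\PP^k$ lie in the kernel of the symplectic form restricted to $\cS$. Since $\cS$ has codimension $k$, it is coisotropic and (iii) holds.
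\end{proof}

\begin{proposition}\label{half}
We have $2k\leq n$.
\end{proposition}

\begin{proof}
Suppose $2k>n$. Take general points $\sigma_1,\sigma_2$ of any two components of $\cS_y$, possibly the same, with associated maps $\epsilon_1,\epsilon_2$. The fiber product $\PP^k\times_Y\PP^k$ contains a complete curve through $(o,o)$. On this curve $\tilde\sigma_2\circ d\epsilon_1$ is a map from an ample bundle to $\cO$, so it vanishes. By Proposition \ref{leafY}(i), $\sigma_2\in T_{\sigma_1}\cS_y$. Therefore $\cS_y$ is a linear space and $\cK_y=\PP^{k-1}$.

Now $\epsilon(\PP^k)$ is the union of all members of $\cK$ through $y$, and likewise through any of its general points. These subvarieties, of dimension $k<n$, are thus the fibers of a non-constant rational map to a Chow variety. A general member of $\cK$ avoids its indeterminacy locus and is contracted by it. This is impossible in Picard number 1.
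\end{proof}

\section{Hitchin fibers and correspondences}

Put $\oM=\SU_C(r,d)$, $M=\SU^s_C(r,d)$, $n=(r^2-1)(g-1)$ and $K=\omega_C$. In this section we exclude $g=r=2$ with $d$ even. Then $\oM$ is normal with smooth locus $M$ [NR], ${\rm Pic}\,M={\rm Pic}\,\oM={\bf Z}$ [DN], and $M$ is simply connected [DU]. In particular, a non-zero effective divisor on $M$ has positive degree on every complete curve. We label the hypothesis of the main theorem:
\[
g\geq4,\quad\text{or}\quad g=3\text{ and }\gcd(r,d)=1. \tag{$*$}
\]

We recall the Hitchin system from [Hi] and [BNR]. Let $\cH\supset T^*M$ be the symplectic manifold of stable Higgs bundles $(E,\theta)$ with the given determinant and $\tr\theta=0$. Let $h:\cH\to W=\bigoplus_{i=2}^rH^0(K^i)$ be the Hitchin map, and $h_E$ its restriction to $T_E^*M$. The functions
\begin{equation}\label{ham}
\langle\mu,\tr\theta^{i+1}\rangle,\qquad \mu\in H^1(K^{-i}),\quad 1\leq i<r,
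\end{equation}
provide coordinates on $W$ and Poisson commute. The Hamiltonian field of (\ref{ham}) is the deformation given by the traceless part of the cocycle $(i+1)\mu\theta^i$.

Points of $h^{-1}(s)$ are sheaves on the spectral curve $\pi:C_s\to C$. The map $h$ is smooth at line bundles. If $C_s$ is reduced, line bundles are dense in $h^{-1}(s)$, because its singularities are planar [MRV]. If $C_s$ is integral, they form a torsor under the Prym variety. This is connected unless $C_s$ comes from a spectral curve over a non-trivial cyclic \'etale cover of $C$ [HP]. Such $s$ form a locus of dimension at most $(r^2/2-1)(g-1)$, which is less than $n/2$. If $C_s$ is smooth, $P_s=h^{-1}(s)$ is an abelian variety on which the Hamiltonian fields are translation invariant.

Spectral curves of degree $a$ with arbitrary trace depend on $a^2(g-1)+1$ parameters. So the locus in $W$ where $(C_s)_{\rm red}$ has $l$ components, of degrees $a_1,\ldots,a_l$, has dimension at most
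\begin{equation}\label{dim}
\Big(\sum a_i^2-1\Big)(g-1)+l-1.
\end{equation}

For a subbundle $F\subset E$ of rank $a$, with $0<a<r$, put $j(F)=ad/r-\deg F$.

\begin{lemma}\label{general}
There is a dense open set $U\subset M$ with the following properties.

(i) $T^*U\to U\times W$ is finite and flat.

(ii) If $E\in U$ and $F\subset E$ has rank $a$, then $h^0(F^*\otimes E/F)=rj(F)-a(r-a)(g-1)$.

(iii) If $g\geq3$ and $E\in U$, then for general $x,x'\in C$ the evaluation of $H^0(\ad E\otimes K)$ at the two points $x,x'$ is surjective.
\end{lemma}

\begin{proof}
A general $E$ has no non-zero nilpotent Higgs field [La]. By homogeneity this gives (i). It also gives $H^0((E/F)^*\otimes F\otimes K)=0$, whence (ii) by duality and Riemann--Roch.

For (iii) it suffices to find one stable $E$ with $H^0(\ad E(x+x'))=0$. Take unitary $r\times r$ matrices $A,B$ whose commutator is a primitive $r$-th root of unity. Send the standard generators $a_1,b_1,a_2$ of $\pi_1(C)$ to $A,B^d,B$, and the others to 1. For a suitable choice of the root, this irreducible projective representation gives a stable bundle of degree $d$. Its adjoint bundle is a sum of non-trivial torsion line bundles $\eta$. Since $h^0(K\otimes\eta^{-1})=g-1\geq2$, we have $H^0(\eta(x+x'))=0$ for general $x,x'$.
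\end{proof}

Under $(*)$, part (ii) gives
\begin{equation}\label{segre}
j(F)>\min(a,r-a)\qquad\text{for } E\in U.
\end{equation}
For $g=3$ the inequality is strict because $j(F)$ is not an integer. A {\it Hecke curve} through $E$ is obtained by taking a subsheaf $E'\subset E$ of colength one at a point $x$, and then a pencil, containing $E$, of upper modifications of $E'$ of length one at $x$. By (\ref{segre}), its members are stable when $E\in U$. Hecke curves have anticanonical degree $2r$, and those through $E$ form an irreducible family [HR, Section 3].

Bounds of the following kind are well known (cf. [BNR], [BGL]). We include a proof covering all degrees.

\begin{lemma}\label{codim}
Put $c=(r-1)(g-1)$. For general $s$, the set $P_s\setminus T^*M$ has codimension at least $c$, and at least $c+1$ if $r,d$ are coprime. So its codimension is always at least $2$, and at least $3$ under $(*)$.
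\end{lemma}

\begin{proof}
Let $r=2$. A line bundle on $C_s$ with non-stable direct image has the form $\pi^*G(\mathfrak d)$, where $\deg G=\lceil d/2\rceil$ and $\mathfrak d$ is effective, of degree $2g-2$ for $d$ even and $2g-3$ for $d$ odd. Given $\mathfrak d$, the determinant leaves finitely many choices for $G$. This gives the bound.

Let $r\geq3$. We count dimensions of stacks, letting the determinant and trace vary. Stable Higgs bundles form a stack of dimension $2r^2(g-1)+1$. Let ${\cal B}$ be a locally closed stack of non-stable bundles on which $b=\dim{\rm End}\,E$ is constant. The Higgs fields form a vector bundle of rank $r^2(g-1)+b$ on ${\cal B}$. So the stable Higgs bundles over ${\cal B}$ have codimension at least
\[
r^2(g-1)+1-(\dim{\cal B}+b).
\]
For $b=1$, use that the pairs $F\subset E$ form a stack of dimension $r^2(g-1)-a(r-a)(g-1)+rj(F)$. Here we may take $j(F)\leq0$, and $j(F)<0$ in the coprime case.

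For $b>1$, the number $\dim{\cal B}+b$ is bounded by the dimension of the stack of bundles with a non-scalar endomorphism. Bundles with a nilpotent endomorphism whose generic centralizer has dimension $z$ form a stack of dimension $z(g-1)$, by [Sc, Proposition 3.1]. Splitting into generalized eigenbundles, we get $z(g-1)+l$ when there are $l$ eigenvalues. This is at most $(r^2-2r+2)(g-1)+2$, so the codimension is at least $2c-1\geq c+1$.
\end{proof}

The next result says that a single shared Hamiltonian makes a correspondence single-valued.

\begin{proposition}\label{corr}
Let $M_1,M_2$ be two moduli spaces of stable bundles as above, of the same dimension. Let $X$ be a normal variety, $p_1:X\to M_1$ a finite surjection, and $p_2:X\dashrightarrow M_2$ a dominant map, with $(p_1,p_2)$ birational onto its image. Over a dense open set $X^\circ$ where both maps are \'etale, regard the two Hitchin maps $h_1,h_2$ as maps on $T^*X^\circ$. Suppose that $\Phi\circ h_1$ is algebraic over $\CC(h_2)$ for some non-constant polynomial $\Phi$. Then $p_1$ is an isomorphism.
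\end{proposition}

\begin{proof}
Let $\xi$ be the Hamiltonian field of $\Phi\circ h_1$. In a general Hitchin fiber $P$ for $M_1$, consider the smallest abelian subvariety tangent to $\xi$. It is non-zero. Let $B$ be a general translate of it, and put $B^\circ=B\cap T^*M_1$.

Let $\Lambda$ be a component of $B^\circ\times_{M_1}X$. It dominates $B^\circ$, so its general point is a general point of $T^*X^\circ$. Near this point $\Phi\circ h_1$ is a holomorphic function of $h_2$. Hence the trajectory of $\xi$ through it stays in a Hitchin fiber $P'$ for $M_2$, and is a linear flow on $P\times P'$. The trajectory is Zariski dense in $\Lambda$, because its projection is Zariski dense in $B$. Thus $\Lambda$ is birational to a translate of an abelian subvariety of $P\times P'$, and the extension $\CC(\Lambda)/\CC(B)$ is unramified.

Suppose that $p_1$ is branched along a prime divisor $\Delta$. By Lemma \ref{codim} and Kleiman's transversality theorem, $B\setminus B^\circ$ has codimension at least 2. So $B^\circ$ contains a complete curve, whose image in $M_1$ is a complete curve and meets $\Delta$. The pull-back of $\Delta$ to $P\cap T^*M_1$ is reduced, by generic smoothness. By Kleiman's theorem again, $B^\circ$ meets it transversally at a point lying over a general point of $\Delta$. Then some $\Lambda$ is ramified over $B$, a contradiction. So $p_1$ is \'etale by purity, and $M_1$ is simply connected.
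\end{proof}

\section{Spectral curves of the dual variety}

Throughout this section we assume $(*)$. Let $f:\oM\to Y$ be a finite surjection, with $Y$ as in Section 2. Define the rational number $m$ by requiring that $f^*K_Y^{-1}$ have degree $m(p+2)$ on a Hecke curve. The minimality of $p+2$ gives
\begin{equation}\label{m}
m\geq1.
\end{equation}
Choose a component of $\cS\times_YM$ dominating $M$, and let $H\subset T^*M$ be the closure of its image under $df^*$. Where $f$ is \'etale, $df^*$ is a local symplectic isomorphism. So $H$ is conical and coisotropic of codimension $k$.

\begin{theorem}\label{key}
Let $D\subset W$ be the closure of $h(H)$. For a general $E\in M$, the fiber $H_E$ is irreducible, and its ideal in $\CC[T_E^*M]$ is generated by $h_E^*I(D)$.
\end{theorem}

The proof requires several lemmas. Fix a general point $\theta=df_E^*\sigma$ of $H$, and put $s=h(\theta)$. With $\epsilon,\tilde\sigma$ as in Proposition \ref{leafY}, let $L$ be the connected component of $\PP^k\times_YM$ through $(o,E)$, with projection $\rho:L\to\PP^k$. The image $Z$ of $df^*\tilde\sigma:L\to T^*M$ is the leaf of $H$ through $\theta$. Put
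\[
\nu=\epsilon^*T_Y-T_{\PP^k}\in K^0(\PP^k).
\]

\begin{lemma}\label{leaf}
(i) $L$ is the complement of a subset of codimension at least $2$ in a normal projective variety $\oL$ finite over $\PP^k$. The map $L\to M$ is finite, and unramified in codimension one. On the smooth locus of $L$ we have $T_M-T_L=\rho^*\nu$ in $K$-theory.

(ii) $h$ is constant on $Z$, $\dim D=n-k$, and $H$ is a component of $h^{-1}(D)\cap T^*M$.

(iii) $Z$ is closed in $\cH$.
\end{lemma}

\begin{proof}
(i) The map $M\to Y$ is flat with complete intersection fibers, so $L$ is Cohen--Macaulay. A general line through $o$ avoids the preimage of $f(\oM\setminus M)$, and its image meets the branch divisor transversally at general points. Hence $L$ is smooth above this line, and $L\to M$ is unramified there by Proposition \ref{leafY}(i). Every divisor in $\PP^k$ meets the line. So $L$ is normal, and the normalization $\oL$ of $\PP^k$ in $\CC(L)$ has the stated property. On the smooth locus of $L$ the sequence
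\[
0\to T_L\to T_{\PP^k}\oplus T_M\to T_Y\to0
\]
of pulled-back bundles is exact, which gives the formula.

(ii) By (i), regular functions on $L$ are constant. So the Hamiltonian vectors of $h$ at $\theta$ lie in $(TZ)^\perp=TH$. Their span has isotropic image in the symplectic space $TH/TZ$, of dimension $2(n-k)$. The dimension of this image is the rank of $dh|_{TH}$, so $\dim D\leq n-k$. Lemma \ref{general}(i) gives the opposite inequality and the last assertion.

(iii) Let an arc in $Z$ converge to $(E_0,\theta_0)\in\cH$. After a base change it lifts to $L$ and extends to $\oL$. Write $\oM$ as the GIT quotient of the usual smooth parameter space ${\cal R}$ of semistable bundles. After another base change, the induced arc in $\oM$ lifts to ${\cal R}$ with polystable special fiber $E'$.

Pull back $\tilde\sigma$ by ${\cal R}\to Y$. We obtain covectors annihilating the orbits, that is, Higgs fields, regular along the whole arc. The special one, $\theta'$, is fixed by ${\rm Aut}\,E'$. The moduli space of semistable Higgs bundles is separated and $(E_0,\theta_0)$ is stable, so $(E',\theta')\cong(E_0,\theta_0)$. Hence ${\rm Aut}\,E'=\CC^*$, and the polystable bundle $E'$ is stable. Thus the limit lies in $T^*M$, where $Z$ is closed by (i).
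\end{proof}

For a $\theta$-invariant subbundle $F\subset E$, let $\fp\subset{\rm End}\,E$ be the sheaf of endomorphisms preserving $F$. Put $\fn={\rm Hom}(E/F,F)$ and $\fl=\fp/\fn$. We write $\HH^i(\fn)$ for the hypercohomology of $\ad\theta:\fn\to\fn\otimes K$, and similarly for the other sheaves.

\begin{lemma}\label{ext}
Let $F\subset E$ be invariant, with $(\theta,F)$ general in a component, dominating $H$, of the variety of such pairs. Then every stable Higgs bundle which is an extension of $(E/F,\theta)$ by $(F,\theta)$ lies in $Z$.
\end{lemma}

\begin{proof}
These extensions are parametrized by an open subset of $\HH^1(\fn)$. They lie in $h^{-1}(s)$, hence in the closure of $H$, which is the only component of $h^{-1}(D)$ through $\theta$. At members close to $\theta$, the subbundle $F$ deforms in every direction tangent to $H$. So $TH$ lies in the image of $\HH^1(\fp)$. This image is orthogonal to that of $\HH^1(\fn)$, since $\tr(\fn\cdot\fp)=0$. Near $\theta$ the family is therefore tangent to the foliation, and lies in $Z$. Now apply Lemma \ref{leaf}(iii).
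\end{proof}

\begin{proposition}\label{integral}
The spectral curve $C_s$ is integral.
\end{proposition}

We prove this by comparing Chern classes on spaces of extensions with those of $\nu$. Suppose that the characteristic polynomial of $\theta$ is a product $\chi_1\chi_2$ of coprime monic factors of positive degrees $r_1,r_2$. Put
\[
F_i=\ker\chi_i(\theta),\qquad Q=E/F_1,\qquad j=j(F_1),\qquad N=2r_1r_2(g-1),
\]
and form $\fp,\fn,\fl$ using $F_1$. The map $\ad\theta$ is generically bijective on $\fn$ and on $\fn^*$. So their $\HH^0$ and $\HH^2$ vanish, and $\Pi=\HH^1(\fn)$ has dimension $N$.

\begin{lemma}\label{chern}
Let $\PP^c\subset\PP\Pi$, $c\geq1$, be a linear subspace consisting of stable Higgs bundles. Then $\PP^c\to Z$ lifts to the smooth locus of $L$. On $\PP^c$ we have $\rho^*\cO(1)=\cO(mj)$ and, modulo trivial bundles,
\[
T_L=N\cdot\cO(1),\qquad \rho^*\nu=(rj-N/2)\big(\cO(1)-\cO(-1)\big).
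\]
\end{lemma}

\begin{proof}
Let $T$ be a small neighborhood of $\theta$ in $Z$. The spaces $\Pi_t$, $t\in T$, form a vector bundle. By Lemma \ref{ext}, its open subset of stable extensions has a classifying map $\psi$ to $Z$. The differential of $\psi$ at $(t,e)$ factors through $\HH^1(\fp)$, which injects into $\HH^1({\rm End}\,E_e)$ because $\HH^0(\fn^*)=0$. We have an exact sequence
\begin{equation}\label{seq}
0\to\CC\to\HH^0(\fl)\to\HH^1(\fn)\to\HH^1(\fp)\to\HH^1(\fl)\to0.
\end{equation}
The image of $d\psi$ is the full preimage in $\HH^1(\fp)$ of the image of the Kodaira--Spencer map $T_tT\to\HH^1(\fl)$. Its dimension is therefore independent of $e$. It equals $k$ when $e$ is the class of $t$ itself. So $\psi$ has constant rank $k$, and lifts to a submersion into the smooth locus of the normalization of $Z$. Over that locus $L$ is finite \'etale, by Lemma \ref{leaf}(i) and purity. Hence the simply connected $\PP^c$ lifts to the smooth locus of $L$.

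The universal extension on $C\times\PP^c$ has subbundle $F_1\boxtimes\cO(1)$ and quotient $Q$. In the relative form of (\ref{seq}), $\HH^1(\fn)$ becomes $\cO(1)^N$ and the terms involving $\fl$ are trivial. This gives the class of $T_L$. By Riemann--Roch, modulo trivial bundles,
\[
T_M=-\chi(\fn)\cO(1)-\chi(\fn^*)\cO(-1)=(rj+N/2)\cO(1)-(rj-N/2)\cO(-1),
\]
which gives $\rho^*\nu$. Finally, a line has anticanonical degree $2rj$ in $M$, which is $j$ times that of a Hecke curve. Since $\epsilon^*K_Y^{-1}=\cO(p+2)$, we get $\rho^*\cO(1)=\cO(mj)$.
\end{proof}

To find such linear subspaces we describe $\Pi$ concretely. Let a subscript $\eta$ denote rational sections. Every extension splits uniquely, as a Higgs bundle, at the generic point of $C$. So $\Pi$ is the space of $\theta$-equivariant maps $e:Q\to F_{1,\eta}/F_1$, with
\[
E_e=\{(v,q)\in F_{1,\eta}\oplus Q:\ v\equiv e(q)\bmod F_1\}.
\]
From now on $e$ is the class of $(E,\theta)$. Then $F_2=\ker e$, and
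\begin{equation}\label{length}
j(F_1)+j(F_2)={\rm length}\ e(Q).
\end{equation}
This is the generic value of the length on $\Pi$, since nearby extensions are general points of $H$.

Suppose a finite product $A$ of local rings of smooth curves acts on $\Pi$. For $\alpha\in A$, let $|\alpha|$ be the codimension of $A\alpha e$ in $Ae$. The classes $\alpha e$ with $|\alpha|>c$ form a finite union of subspaces of $Ae$ of codimension greater than $c$. Also, the split extension is not stable. Consequently:
\begin{quote}
$(\dagger)$ if $E_{\alpha e}$ is a stable Higgs bundle whenever $|\alpha|\leq c$, then $\dim Ae>c$, and a general $\PP^c\subset\PP(Ae)$ satisfies the hypothesis of Lemma \ref{chern}.
\end{quote}

\begin{lemma}\label{balance}
We have $j(F_1)=j(F_2)$, and $-K_{\oL}$ is an ample ${\bf Q}$-Cartier divisor.
\end{lemma}

\begin{proof}
Take $A=\prod\cO_{C,x}$, over the points $x$ at which the two spectral curves meet. An invariant subspace of $E_\eta$ has the form $V_1\oplus V_2$, with $V_1\subset F_{1,\eta}$ and $V_2\subset Q_\eta$. Let $a$ be its dimension. The corresponding subbundle of $E_e$ has degree
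\[
\deg(F_1\cap V_1)+\deg(Q\cap V_2)-{\rm length}\,I,
\]
where $I$ is the image of $Q\cap V_2$ in $F_{1,\eta}/(F_1+V_1)$. Each stalk of $I$ has at most $\min(\dim V_2,r_1-\dim V_1)\leq\min(a,r-a)$ generators. Replacing $e$ by $\alpha e$ replaces $I$ by $\alpha I$, so it raises the degree by at most $|\alpha|\min(a,r-a)$. By (\ref{segre}), we may apply $(\dagger)$ with $c=1$.

Since $c_1(\nu)$ has degree $p+1-k$, Lemma \ref{chern} gives $(p+1-k)mj=2rj-N$, that is,
\[
N/j=2r-(p+1-k)m.
\]
The same holds with $F_1$ and $F_2$ exchanged, so $j(F_1)=j(F_2)$. By Lemma \ref{leaf}(i) and ${\rm Pic}\,M={\bf Z}$, the class $-K_{\oL}$ is ${\bf Q}$-linearly equivalent to a rational multiple of $\rho^*\cO(1)$. The multiple is positive, since $T_L$ has degree $N$ on our line.
\end{proof}

\begin{proof}[Proof of Proposition \ref{integral}]
Suppose that $C_s$ is not integral. We have $\dim D\geq n/2$ by Proposition \ref{half}. If all $l$ components have degrees $a_i\leq r/2$, then (\ref{dim}) gives
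\[
\Big(r^2+1-2\sum a_i^2\Big)(g-1)\leq2(l-1).
\]
But $r^2-2\sum a_i^2\geq\sum a_i(r-2a_i)$, and this is at least $l-1$ unless $l=2$ and $a_1=a_2=r/2$. So there are two possibilities.

(A) $g=3$, and $D$ is the whole family of unions $C_1+C_2$ of two curves of degree $r/2$.

(B) $C_s=C_1+C_2$, where $C_1$ is integral of degree $r_1$ with $r/2<r_1<r$.

\noindent
In both cases $C_1$ and $C_2$ have no common component. By Lemma \ref{balance} and (\ref{length}), $2j$ is the length of $e(Q)$.

Let $g=3$. In case (A) the two curves are smooth and meet transversally in $N$ points, so $j=N/2$ is an integer and $r$ divides $r_1d$. In case (B), $r$ divides $2r_1d$. Both contradict $\gcd(r,d)=1$.

Let $g\geq4$, so that we are in case (B). We shall apply $(\dagger)$ with $c=3$.

\medskip
{\it Step 1. The curve $C_1$ is smooth at every point of $C_1\cap C_2$.}
Let $\Phi$ be a linear combination of the functions (\ref{ham}) whose differential at $s$ annihilates $T_sD$. Its Hamiltonian field $\xi$ is tangent to $Z$. By Lemma \ref{leaf}(i), it defines a vector field on $\oL$. The group ${\rm Aut}(\oL)$ is linear by Lemma \ref{balance}, so the rational map $\det F_1:\oL\dashrightarrow{\rm Pic}\,C$ is constant along $\xi$.

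Let $\varpi$ be the traceless part of the projector of $E_\eta$ onto $F_{1,\eta}$ along $F_{2,\eta}$. For $\omega\in H^0(K)$, the spectral curve of $\theta+t\omega\varpi$ is obtained by translating $C_1$ by $(r_2/r)t\omega$ and $C_2$ by $-(r_1/r)t\omega$. Let $v_\omega\in T_sW$ be its velocity. The Hamiltonian field of (\ref{ham}) changes $\det F_1$ by $(i+1)\mu\tr(\theta^i\varpi)\in H^1(\cO_C)$. The pairing of this class with $\omega$ is the derivative of (\ref{ham}) along $v_\omega$. Hence $d\Phi(v_\omega)=0$ for all our $\Phi$, so $v_\omega\in T_sD$. Thus these translations preserve $D$. Since $|K|$ has no base point, a general one moves $C_2$ off the singular points of $C_1$. As $s$ is general, the claim follows.

Now let $A=\prod\cO_{C_1,z}$, over the points $z\in C_1\cap C_2$. Regard $Q$ as a sheaf on $C_2$. Then $\Pi$ is the dual of the $A$-module $Q|_{C_1}$, which has length $N$ and at most $r_2$ generators at each $z$. The image of a general $e$ at $z$ has the length of the largest cyclic summand. So $2j\geq N/r_2$, that is,
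\begin{equation}\label{big}
j(F_1)=j(F_2)\geq r_1(g-1)>3r/2.
\end{equation}

{\it Step 2. Every non-zero invariant subbundle $G\subset F_2$ has $j(G)>3$.}
For $G=F_2$ this follows from (\ref{big}). Otherwise $G$ has rank $a<r_2<r/2$, so $r\geq5$. Lemma \ref{general}(ii) gives $j(G)\geq a(r-a)(g-1)/r$, which exceeds 3 unless $a=1$ and $g=4$.

Suppose that $a=1$, $g=4$ and $j(G)\leq3$. We may take $(\theta,G)$ general as in Lemma \ref{ext}. We have $r_1\geq4$: otherwise $r_1=3$ and $r=5$, and (\ref{dim}) gives $\dim D\leq32<n/2=36$. Put $\fn_G={\rm Hom}(E/G,G)$. By Lemma \ref{general}(ii), $h^1(\fn_G\otimes K)\leq3$. At a general $x\in C$, with local coordinate $z$, the map $\ad\theta(x)$ on the fiber of $\fn_G$ has rank at least $r_1\geq4$. So there are a local section $\phi$ of $\fn_G$ with $[\theta,\phi](x)\neq0$, and a section $\beta\in H^0(\fn_G\otimes K(x))$ with polar part $-[\theta,\phi]/z$.

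The bundles $E_t$, equal to $(1+t\phi/z)E$ near $x$ and to $E$ elsewhere, form the affine part of a Hecke curve. The field $\theta+t\beta$ is regular on $E_t$, and $(E_t,\theta+t\beta)\in Z$ by Lemma \ref{ext}. As $t\to\infty$, the bundles converge in $M$, but the Higgs fields do not converge because $\beta\neq0$. This contradicts the finiteness of $Z\to M$.

\medskip
{\it Step 3. The third Chern character.}
Since $C_1$ is integral, an invariant subbundle of $E_{\alpha e}$ either contains $F_1$ or lies in $\ker(\alpha e)$. In the first case its degree does not depend on $\alpha$. In the second case its degree exceeds that of an invariant subbundle of $F_2$ by at most ${\rm length}(\ker(\alpha e)/\ker e)=|\alpha|$. By Step 2, $(\dagger)$ applies with $c=3$.

The class $6\,{\rm ch}_3(\nu)=c_1^3-3c_1c_2+3c_3$ is an integer multiple $b$ of the cube of the hyperplane class. Lemma \ref{chern} gives
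\[
b\,(mj)^3=2rj-N.
\]
The right side is positive by (\ref{big}), so $b\geq1$. With (\ref{m}) this gives $j^2<2r$, contradicting (\ref{big}).
\end{proof}

\begin{lemma}\label{singular}
If $C_s$ is singular, then $h_E^{-1}(D)$ is irreducible for general $E$.
\end{lemma}

\begin{proof}
The curve $C_s$ is integral and $\dim D\geq n/2$. So its Prym variety is connected and $h^{-1}(s)$ is irreducible. By flatness, $h^{-1}(D)\cap T^*U$ is irreducible, and equals $H\cap T^*U$ as a set. We must show that $H_E$ is irreducible.

The point $\theta$ corresponds to a line bundle $\cN$ on $C_s$. Let $\fm$ be the ideal of a singular point. Then $\fm^{-1}\supsetneq\cO$ and $\fm\cdot\fm^{-1}=\fm$. A pencil of lines in the vector space $\fm^{-1}\cN/\fm\cN$, through the line $\cN/\fm\cN$, gives a family of sheaves on $C_s$. It is a rational curve in $h^{-1}(s)\cap T^*M$ through $\theta$, lying over a Hecke curve $\gamma$. Such curves sweep out $H$. By the argument with 2-forms in Proposition \ref{leafY}, ours lies in $Z$.

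Choose a complete curve in $L$ above it, through $(o,E)$. Proposition \ref{leafY}(ii) maps this curve into $\gamma\times_YY_1^\circ$. Its image is complete and \'etale over $\PP^1$, so it is a section. Thus $\gamma$ lifts to $M\times_YY_1^\circ$. Let $M'$ be the normalization of the component of $M\times_YY_1$ containing the lift. Then $H_E$ is the union of the components of $df^*\cS_y$ indexed by the points of $M'$ above $E$.

The pairs consisting of a point of $M'$ over $U$ and a Hecke curve through its image form an irreducible variety. The condition that the curve lift to the \'etale locus through that point is constructible, is open in the analytic topology, and holds for one pair. So it holds for a general pair. A general Hecke curve then has $\deg(M'/M)$ disjoint lifts, and so avoids the branch locus of $M'\to M$. Since it meets every divisor, the branch locus is empty by purity. Hence $M'=M$, and $H_E$ is irreducible.
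\end{proof}

\begin{lemma}\label{smooth}
If $C_s$ is smooth, then $h_E^{-1}(D)$ is irreducible for general $E$.
\end{lemma}

\begin{proof}
We first show that non-reduced spectral curves occur in codimension at least 2 in $D$. For $r=2$ they occur only at the origin, and $\dim D\geq3$. Let $r\geq3$.

The leaf $Z$ is closed in $P_s$, and its tangent spaces are spanned by invariant vector fields. So it is a translate of a $k$-dimensional abelian subvariety $B$, and all its points have stable underlying bundle. Let $\cN$ be the line bundle of $\theta$, and put
\[
\delta=\deg\cN-r\lceil d/r\rceil\geq r(r-1)(g-1)-(r-1).
\]
The abelian variety $J(C_s)/(B+\pi^*J(C))$ has dimension $n-k$ and is generated by $C_s$. If $\delta\geq n-k$, the symmetric power $C_s^{(\delta)}$ surjects onto it. Some twist of $\cN$ by an element of $B$ then contains $\pi^*G$ for a line bundle $G$ of degree $\lceil d/r\rceil$, and its direct image is not stable. Hence $\delta<n-k$, which gives $k\leq(r-1)g-1$. By (\ref{dim}), the non-integral locus in $W$ has codimension at least $2(r-1)(g-1)-1\geq k+2$, as required.

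Let $\tilde D$ be the normalization of $D$. The morphism $T^*U\times_W\tilde D\to\tilde D$ is flat with Cohen--Macaulay fibers. Its generic fiber is smooth, and its fibers over points of codimension one are generically smooth. By Serre's criterion its source is normal. So $T_E^*M\times_W\tilde D$ is normal for general $E$. The action of $\CC^*$ contracts this scheme to a single point, so it is connected, hence irreducible. It surjects onto $h_E^{-1}(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By the last two lemmas, $h_E^{-1}(D)$ is irreducible of dimension $n-k$, so its support is $H_E$. Since $C_s$ is reduced, $h^{-1}(s)$ is generically smooth. Therefore $h_E^{-1}(s)$ is reduced for general $(E,s)\in U\times D$. The scheme $h_E^{-1}(D)$ is finite and flat over the integral scheme $D$, with reduced general fiber. So it is reduced.
\end{proof}

\section{Applications}

Morphisms between moduli spaces need only Section 3.

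\begin{theorem}\label{moduli}
Let $C,C'$ have genera $g,g'\geq2$, let $r,r'\geq2$, and let $d,d'$ be arbitrary. Exclude the case $g'=r'=2$ with $d'$ even. Then every surjective morphism $f:\SU_C(r,d)\to\SU_{C'}(r',d')$ is biregular. So is every proper surjective morphism $f$ between the stable loci.
\end{theorem}

\begin{proof}
Write $M,M'$ for the stable loci and $h,h'$ for the Hitchin maps. The source cannot have $g=r=2$ with $d$ even. In the projective case, $\PP^3$ would map onto $\SU_{C'}(2,1)$ with $g'=2$, whose third Betti number is non-zero. In the other case, $M$ is affine and $M'$ would be affine too.

In both situations an ample line bundle pulls back to a positive power of the generator of the Picard group. So $f$ is finite. Put $X=f^{-1}(M')$. The variety $X\times_{M'}T^*M'$ is normal and finite over $T^*M'$. The components of $h\circ df^*$ are regular on it outside codimension 2, hence everywhere. The coefficients of their minimal polynomials are regular functions on $T^*M'$. By Lemma \ref{codim}, these are constant on general Hitchin fibers. So $\CC(h)$ is algebraic over $\CC(h')$. The two fields have the same transcendence degree, so the converse also holds. By Proposition \ref{corr}, $X\to M'$ is an isomorphism. Thus $f$ is finite and birational onto a normal variety.
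\end{proof}

For arbitrary smooth targets we combine Proposition \ref{corr} with Theorem \ref{key}.

\begin{theorem}\label{main}
Assume that $g\geq4$, or that $g=3$ and $r,d$ are coprime. Let $f:\SU_C(r,d)\to Y$ be a surjective morphism onto a smooth projective variety of positive dimension. Then $Y$ is a projective space or $f$ is biregular.
\end{theorem}

Two more lemmas are required, both under $(*)$. For a basis $\mu_i$ of $H^1(K^{-1})=H^0(K^2)^*$, put $q_i=\langle\mu_i,\tr\theta^2\rangle$.

\begin{lemma}\label{constant}
Let $\varphi$ be a biholomorphism between connected analytic open subsets of $U$, and $\varphi_*$ its cotangent lift. Suppose that $q_i\circ\varphi_*=\sum_bc_{ib}q_b$ for holomorphic functions $c_{ib}$ on the base. Then the $c_{ib}$ are constant.
\end{lemma}

\begin{proof}
The functions $q_i'=q_i\circ\varphi_*$ Poisson commute, and so do the $q_i$. Expanding gives
\[
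0=\{q_i',q_j'\}=\sum_b\big(\{q_i',c_{jb}\}-\{q_j',c_{ib}\}\big)q_b.
\]
On each cotangent space the $q_b$ form a regular sequence of quadrics, so they have no linear syzygy. Hence $\{q_i',c_{jb}\}=\{q_j',c_{ib}\}$.

Fix $b$ and a point $E$. Define a linear map $\alpha:H^0(K^2)^*\to T^*_{\varphi(E)}M$ by $\alpha(\mu_j)=\varphi_*dc_{jb}$. The identity says that
\[
\langle\mu,\tr(\alpha(\mu')\theta)\rangle=\langle\mu',\tr(\alpha(\mu)\theta)\rangle
\]
for all $\mu,\mu'$ and all $\theta\in T^*_{\varphi(E)}M$. Take for $\mu,\mu'$ the evaluations at general points $x,x'$. By Lemma \ref{general}(iii), we can choose $\theta(x')=0$ and $\theta(x)$ arbitrary. So $\alpha(\mu')$ vanishes at a general $x$, hence identically. Such $\mu'$ span $H^0(K^2)^*$, so $\alpha=0$.
\end{proof}

\begin{lemma}\label{fixed}
A non-trivial automorphism of $M$ of finite order fixes no divisor pointwise.
\end{lemma}

\begin{proof}
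A fixed prime divisor $R$ is smooth, and its normal bundle $\cO_R(R)$ is an eigenbundle in $T_M|_R$. General Hitchin fibers contain complete curves in $T^*M$, so $T^*M|_R$ dominates $W$. Its general fiber is a divisor in $P_s\cap T^*M$. By Lemma \ref{codim}, the boundary of this divisor in its closure has codimension at least 2. So a general $\theta\in T^*M|_R$ lies on a complete curve in $T^*M|_R$. On this curve the restriction of the tautological covector to $\cO_R(R)$ is a section of a line bundle of negative degree, and vanishes. Thus a general covector annihilates the normal eigenline, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since ${\rm Pic}\,\oM={\bf Z}$, the morphism $f$ is finite and $Y$ has Picard number 1. Being uniruled, $Y$ is Fano, hence simply connected. Suppose that $Y\not\cong\PP^n$ and $\deg f>1$. By purity, $f$ is ramified along a divisor. Near a general point $x_0\in M$ of this divisor, it has the form $(z_1,\ldots,z_n)\mapsto(z_1^b,z_2,\ldots,z_n)$ with $b\geq2$. Let $\varphi$ be the local deck transformation multiplying $z_1$ by a primitive $b$-th root of unity.

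A general member of $\cK$ meets the image of this divisor transversally, so we may assume that one passes through $f(x_0)$. For any nearby member $\ell$, the preimage of its local branch is a connected curve germ, invariant under $\varphi$. This germ lies on a complete irreducible curve in $M$. A section of $T^*Y$ over $\ell$ lifts that curve to $T^*M$, and $h$ is constant on the lift. As $\ell$ and the section vary, the lifted germs cover a non-empty analytic open subset of one of the varieties $H$ of Section 4. On this subset we have
\[
h\circ\varphi_*=h.
\]

By Theorem \ref{key}, $H_E$ is irreducible, so this identity holds on all of $H_E$ for $E$ in a non-empty open set. In particular, the quadrics $q_i\circ\varphi_*-q_i$ belong to the ideal generated by $h_E^*I(D)$. All coordinates of $h_E$ have degree at least 2, and those of degree 2 are spanned by the $q_i$. So these quadrics are linear combinations of the $q_i$ on each fiber. By Lemma \ref{constant}, the coefficients are constant.

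Apply Proposition \ref{corr} to the normalization of the component of $M\times_Y\oM$ containing the graph of $\varphi$. It shows that $\varphi$ extends to a rational self-map of $\oM$ over $Y$, of order $b$. Since $\oM$ is the normalization of $Y$ in $\CC(M)$, this map is an automorphism. It preserves the smooth locus $M$ and fixes the divisor through $x_0$ pointwise, contradicting Lemma \ref{fixed}. Hence $\deg f=1$, and $f$ is biregular.
\end{proof}

\bigskip\noindent{\bf References}

\medskip
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[Ar] Araujo, C.: Rational curves of minimal degree and characterizations of projective spaces. Math. Ann. {\bf 335} (2006) 937--951

[BGL] Biswas, I., Gothen, P. B. and Logares, M.: On moduli spaces of Hitchin pairs. arXiv:0912.4615

[BNR] Beauville, A., Narasimhan, M. S. and Ramanan, S.: Spectral curves and the generalised theta divisor. J. reine angew. Math. {\bf 398} (1989) 169--179

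[CMS] Cho, K., Miyaoka, Y. and Shepherd-Barron, N. I.: Characterizations of projective space and applications to complex symplectic manifolds. Adv. Stud. Pure Math. {\bf 35} (2002) 1--88

[DN] Drezet, J.-M. and Narasimhan, M. S.: Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques. Invent. Math. {\bf 97} (1989) 53--94

[DR] Desale, U. V. and Ramanan, S.: Classification of vector bundles of rank 2 on hyperelliptic curves. Invent. Math. {\bf 38} (1976) 161--185

[DU] Daskalopoulos, G. and Uhlenbeck, K.: An application of transversality to the topology of the moduli space of stable bundles. Topology {\bf 34} (1995) 203--215

[Hi] Hitchin, N. J.: Stable bundles and integrable systems. Duke Math. J. {\bf 54} (1987) 91--114

[HM1] Hwang, J.-M. and Mok, N.: Holomorphic maps from rational homogeneous spaces of Picard number 1 onto projective manifolds. Invent. Math. {\bf 136} (1999) 209--231

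[HM2] Hwang, J.-M. and Mok, N.: Projective manifolds dominated by abelian varieties. Math. Z. {\bf 238} (2001) 89--100

[HM3] Hwang, J.-M. and Mok, N.: Birationality of the tangent map for minimal rational curves. Asian J. Math. {\bf 8} (2004) 51--63

[HP] Hausel, T. and Pauly, C.: Prym varieties of spectral covers. Geom. Topol. {\bf 16} (2012) 1609--1638

[HR] Hwang, J.-M. and Ramanan, S.: Hecke curves and Hitchin discriminant. Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004) 801--817

[Hw1] Hwang, J.-M.: Geometry of minimal rational curves on Fano manifolds. ICTP Lect. Notes {\bf 6} (2001) 335--393

[Hw2] Hwang, J.-M.: Deformation of holomorphic maps onto Fano manifolds of second and fourth Betti numbers 1. Ann. Inst. Fourier {\bf 57} (2007) 815--823

[Ke] Kebekus, S.: Families of singular rational curves. J. Alg. Geom. {\bf 11} (2002) 245--256

[KP] Kouvidakis, A. and Pantev, T.: The automorphism group of the moduli space of semi stable vector bundles. Math. Ann. {\bf 302} (1995) 225--268

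[La] Laumon, G.: Un analogue global du c\^one nilpotent. Duke Math. J. {\bf 57} (1988) 647--671

[Lz] Lazarsfeld, R.: Some applications of the theory of positive vector bundles. Lecture Notes in Math. {\bf 1092} (1984) 29--61

[MRV] Melo, M., Rapagnetta, A. and Viviani, F.: Fine compactified Jacobians of reduced curves. Trans. Amer. Math. Soc. {\bf 369} (2017) 5341--5402

[NR] Narasimhan, M. S. and Ramanan, S.: Moduli of vector bundles on a compact Riemann surface. Ann. Math. {\bf 89} (1969) 14--51

[Pa] Pal, S.: Fano manifolds of Picard number one whose co-tangent bundle is algebraically completely integrable system and its endomorphisms. arXiv:2303.03665

[Sc] Schiffmann, O.: Indecomposable vector bundles and stable Higgs bundles over smooth projective curves. Ann. Math. {\bf 183} (2016) 297--362

[SZ] Shao, F. and Zhong, G.: Bigness of tangent bundles and dynamical rigidity of Fano manifolds of Picard number 1 (with an appendix by J. Liu). arXiv:2311.15559
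}

\end{document}
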